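\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\def\V{\textup{\textsf{V}}}
\def\M{\textup{\textsf{M}}}
\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\def\cov{\mathrm{cov}}
\def\var{\mathrm{var}}
\def\rd{\mathrm{RD}}
\def\lm{\mathrm{LM}}

\begin{document}

\title{The Magnitude and Direction of Collider Bias\\ under Logistic Regression Adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a binary outcome $Y$ is regressed on an exposure $X$ and on covariates, some of which are colliders or descendants of colliders.
Nguyen, Dafoe and Ogburn found the magnitude and direction of the resulting bias for linear regression in eight structures of binary variables.
They left open logistic regression, non-binary variables, exposure effects and confounding.
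We give an exact formula for the bias of logistic regression in all eight structures, and show that adjusting for descendants of a binary collider attenuates the bias.
We then characterize all signed causal diagrams and adjustment sets that determine the sign of the logistic coefficient of $X$.
The condition is necessary and sufficient, allows any number of colliders and confounders, and does not restrict the type of any variable other than $Y$.
We also compare the logistic and linear coefficients path by path, and obtain stronger results for binary exposures and for trees of binary variables.
The logistic model is never assumed to be correct.\\

{\it Key words}: Collider bias; Logistic regression; M-bias; Model misspecification; Monotonic effect; Signed directed acyclic graph.
\end{abstract}

\section{Introduction}

A {\it collider} is a variable with two or more causes. Adjusting for it can distort the association between those causes, or between variables that they influence, and the distortion is called {\it collider bias}.
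It is the reason why methodologists disagree about adjusting for every pretreatment covariate \citep[see][]{ding}, and it is a standing hazard of adjusting for post-treatment variables \citep{cole}.
An analyst who suspects that a covariate is a collider needs to know which way, and how far, the adjustment moves the estimate.

\citet{ndo} answer this question for linear regression.
Their Theorem 5 gives one product formula, and hence a sign rule, for eight structures in which all variables are binary, there is one collider, and exposure and outcome are marginally independent.
They name four tasks for further research: logistic regression, categorical variables, an effect of the exposure on the outcome, and confounding.
Logistic regression is the usual choice for a binary outcome. It is harder to study because a main-effects model that contains a collider is generally misspecified, so that its coefficients are defined only through nonlinear equations.

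Other work treats neighboring problems.
\citet{greenland03}, \citet{jiang}, \citet{flanders} and \citet{gkatzionis} study the size or direction of bias within a level of the collider.
\citet{ding} and \citet{pena} work with linear structural equations.
\citet{stanghellini} link the marginal and conditional parameters of correctly specified logistic models.
\citet{owen} determine the sign of a fitted logistic slope when there is one regressor.
\citet{wellman} and \citet{vr} attach signs to the arrows of a diagram, and the latter use them to sign marginal covariances.

In this paper we take up the four tasks, for a binary outcome.
We first derive the logistic counterpart of the formula of \citet{ndo}.
Our main result, Theorem \ref{thm:sign}, then replaces the eight structures by an arbitrary signed diagram, with an arbitrary adjustment set and with discrete or continuous variables.
It says exactly when the diagram determines the sign of the adjusted coefficient.
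We know of no earlier criterion of this kind for logistic regression.

Section \ref{sec:notation} fixes terminology.
Section \ref{sec:binary} deals with one binary collider, and Section \ref{sec:general} with general structures.
Section \ref{sec:discussion} discusses what remains open.
All proofs are in the Appendix.

\section{Notation, definitions and terminology}\label{sec:notation}

The outcome $Y$ takes the values 0 and 1. The adjustment set is $S$, and the {\it regressors} are the members of $S^+=S\cup\{X\}$.
They are real-valued, with a finite, nonsingular covariance matrix.
Let $F(\eta)=e^\eta/(1+e^\eta)$.
For $T\subseteq S^+$, the {\it fit on $T$} is the function
$$\eta_T=\alpha^T+\sum_{Z\in T}\gamma^T_Z Z$$
that maximizes $\E\{Y\eta_T-\log(1+e^{\eta_T})\}$. This is what logistic regression estimates in large samples.
We assume that the fit on $S^+$ exists. By strict concavity every fit then exists and is unique.
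The residual $r_T=Y-F(\eta_T)$ characterizes the fit through the score equations
$$\E(r_T)=0,\qquad \E(Zr_T)=0\quad(Z\in T).$$
We write $\beta$ for the coefficient of $X$ in the fit on $S^+$, $\beta_0$ for its coefficient in the fit on $X$ alone, and $\beta_\lm$ for its coefficient in the linear regression of $Y$ on $S^+$.
Following \citet{ndo}, we measure collider bias by the departure $\beta-\beta_0$ of the adjusted from the marginal association.
It equals $\beta$ when $X$ and $Y$ are independent.
More generally, when $X$ has no effect on $Y$, $\beta$ is the combined bias from colliders and confounders.

The {\it eight structures} of \citet{ndo} are versions of the causal directed acyclic graph (DAG)
$$X\leftarrow A\rightarrow C\leftarrow B\rightarrow Y,\qquad C\rightarrow D,$$
with all variables binary. Here $A$ may be $X$ itself, $B$ may be $Y$ itself, and the adjusted variable $G$ is either $C$ or $D$.
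With $G=C$, the case $A=X$, $B=Y$ is the \V~structure, and the case $A\ne X$, $B\ne Y$ is the \M~structure.
Let $\rd_{\rm left}$, $\rd_{\rm right}$ and $\rd_{\rm child}$ be the risk differences for the effects of $A$ on $X$, $B$ on $Y$, and $C$ on $G$; each is 1 if its two variables coincide. Put
$$h=-\{\P(C=1\mid A=1)-\P(C=1\mid A=0)\}\{\P(C=1\mid B=1)-\P(C=1\mid B=0)\}.$$
Their Theorem 5 states that, with an explicit $\phi>0$,
\begin{equation}\label{eq:ndo}
\beta_\lm=h\cdot\rd_{\rm left}\cdot\rd_{\rm right}\cdot\rd_{\rm child}^2\cdot\var(A)\cdot\var(B)\cdot\frac1\phi .
\end{equation}

In a {\it signed DAG} each arrow is marked $+$ or $-$.
A {\it model} on a finite signed DAG gives each variable a range in $\mathbb R$, and a conditional distribution for every combination of its parents' values.
That distribution must be stochastically nondecreasing in a parent whose arrow is positive, and nonincreasing in a parent whose arrow is negative, with the other parents held fixed.
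These are the weak monotonic effects of \citet{vr}. They allow nonlinearity and interaction.
An effect that is not known to be monotone is drawn as two parallel arrows of opposite signs, which together impose no constraint.

A {\it trek} is a path, with distinct vertices, on which no vertex is a collider.
Its arrows point away from one vertex, its {\it top}, which may be one of its ends.
Its sign is the product of the signs of its arrows.
It {\it passes through} each of its vertices other than its two ends.

A {\it route from $V$ via $T$} consists of distinct variables $V=Z_0,Z_1,\dots,Z_k,Z_{k+1}=Y$, with $k\ge0$ and $Z_1,\dots,Z_k\in T$, together with treks $\tau_i$ joining $Z_i$ to $Z_{i+1}$, none of which passes through $Y$.
Its sign is
$$(-1)^k\prod_{i=0}^k\mathrm{sign}(\tau_i).$$
The treks may overlap, and they may pass through regressors.
Unless stated otherwise, a route is from $X$ via $S$.

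\section{Bias due to logistic regression adjustment for a binary collider or its descendants}\label{sec:binary}

In this section $X$, $Y$ and $C$ are binary, and all eight cells of their joint distribution are positive. Adjusted variables are not constant.

\subsection{Bias due to adjustment for the collider}

We begin with $S=\{C\}$, and allow $X$ and $Y$ to be dependent.
Write $\pi_{xy}=\P(X=x,Y=y)$ and $p_{xy}=\P(C=1\mid X=x,Y=y)$.
Define two pairs of weights, each summing to 1, by $\nu_x\propto\P(X=x)\var(Y\mid X=x)$ and $\omega_y\propto\P(Y=y)\var(X\mid Y=y)$.
The weighted average effects of $X$ and of $Y$ on $C$ are
$$a=\sum_y\omega_y(p_{1y}-p_{0y}),\qquad b=\sum_x\nu_x(p_{x1}-p_{x0}).$$
Let $q_{xy}=p_{xy}+(-1)^{x+y}t/\pi_{xy}$, where $t$ is the unique solution of
\begin{equation}\label{eq:cubic}
q_{00}q_{11}(1-q_{01})(1-q_{10})=q_{01}q_{10}(1-q_{00})(1-q_{11})
\end{equation}
with all $q_{xy}\in(0,1)$. This is the cubic equation that \citet{bartlett} used to remove a three-way interaction.

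\begin{theorem}[Logistic regression binary collider theorem]\label{thm:C}
The bias due to logistic regression adjustment for $C$ is given by
$$e^{\beta-\beta_0}=1-\frac{ab}{\Phi},$$
where $\Phi=(1-u)q_{01}q_{10}+u(1-q_{01})(1-q_{10})$ and $u=\sum_{x,y}\nu_x\omega_yq_{xy}$.
\end{theorem}

Since $\Phi>0$, the bias has the sign of $-ab$. The cubic affects only its magnitude.
For example, let $X$ and $Y$ be independent fair coins and $(p_{00},p_{01},p_{10},p_{11})=(.15,.25,.25,.75)$.
The odds ratios in the two strata of $C$ are $1.8$ and $.38$, on opposite sides of 1.
Here $a=b=.3$ and $\Phi\approx.229$, so the adjusted odds ratio is about $.61$.

\subsection{Bias due to adjustment for the collider or its child in the eight structures}

\begin{theorem}[Logistic regression eight-structure theorem]\label{thm:eight}
In each of the eight structures,
$$e^\beta-1=h\cdot\rd_{\rm left}\cdot\rd_{\rm right}\cdot\rd_{\rm child}^2\cdot\var(A)\cdot\var(B)\cdot\frac1{\var(X)\var(Y)\,\Phi},$$
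where $\Phi$ is computed as in Theorem \ref{thm:C} from the distribution of $(X,Y,G)$.
\end{theorem}

Thus the excess odds ratio has the same numerator as \eqref{eq:ndo}, and only the positive denominator changes.
The next two corollaries add an exposure effect and compare the two magnitudes.

\begin{corollary}[Exposure effect corollary]\label{cor:effect}
Add an arbitrary effect $X\rightarrow Y$ to one of the four structures with $B=Y$.
If the arrows $A\rightarrow C$ and $Y\rightarrow C$ have signs $s_A$ and $s_Y$, then $\beta-\beta_0$ is zero or has the sign of $-s_As_Y\rd_{\rm left}$.
\end{corollary}

\begin{corollary}[Lower bound corollary]\label{cor:bound}
In the eight structures, $|\beta|\ge4\,\mathrm{artanh}|\beta_\lm|$. For every value of $\beta$, equality can be approached in the \V~structure.
\end{corollary}

\subsection{Bias due to adjustment for several descendants of the collider}

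Let $W$ take finitely many values and be independent of $(X,Y)$ given $C$. For instance, $W$ may record several children of $C$.
Let $\beta(W)$ be the coefficient of $X$ in the logistic fit with one intercept for each level of $W$.

\begin{theorem}[Attenuation theorem]\label{thm:atten}
The coefficient $\beta(W)$ lies between $\beta_0$ and $\beta(C)$.
If $W'$ takes finitely many values and is independent of $(X,Y,C)$ given $W$, then $\beta(W')$ lies between $\beta_0$ and $\beta(W)$.
\end{theorem}

So the bias keeps its direction, and cannot shrink, as the adjustment carries more information about the collider.
The theorem does not use the causal role of $C$, and so applies also to a misclassified binary confounder.
For standardized effect measures, \citet{ov} prove attenuation in the absence of qualitative interaction, and show that it can fail otherwise.
The logistic coefficient needs no such condition.

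\section{Bias due to logistic regression adjustment in general structures}\label{sec:general}

\subsection{The direction of bias in an arbitrary signed DAG}

From now on the diagram and the adjustment set are arbitrary, and only $Y$ need be binary.

\begin{theorem}[General direction theorem]\label{thm:sign}
Fix a signed DAG and an adjustment set $S$.
Then $\beta\ge0$ in every model if and only if there is no negative route, and $\beta\le0$ in every model if and only if there is no positive route.
Indeed, for each route there is a model with finitely many values in which $\beta$ is nonzero and has the sign of that route.
For regressors with bounded ranges, the same holds for probit and complementary log-log regression.
\end{theorem}

Some examples show how the criterion is used. Arrows are positive unless stated otherwise.
\begin{itemize}
\item Each of the eight structures has a single route, which is negative. So $\beta\le0$ even if $X,A,B,C,D$ are ordinal or continuous.
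\item If the DAG is a path from $X$ to $Y$, and $S$ consists of its $k$ colliders, then $(-1)^k\beta\ge0$.
\item Add an unadjusted confounder $X\leftarrow U\rightarrow Y$ to the \M~structure. If its two arrows have opposite signs, then $\beta\le0$. Otherwise both signs occur.
\item Let $X$ and $Y$ be parents of two adjusted colliders $C_1$ and $C_2$. Each collider alone gives negative bias. But the treks $X\rightarrow C_1$, $C_1\leftarrow X\rightarrow C_2$ and $C_2\leftarrow Y$ form a positive route, so adjusting for both can give positive bias.
\end{itemize}

Routes differ from the open paths of d-separation, because entering a variable as a main effect need not block the treks that pass through it.
Stratifying variables can, however, be left out of the diagram.
Suppose the fit has one intercept for each level of a variable $L$ with finitely many levels, and the signed DAG describes the distribution within every level.
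Then the conditions in Theorem \ref{thm:sign} remain sufficient (Lemma \ref{lem:route}).

\subsection{The magnitude of bias when all routes agree}

Let $v(V\mid T)$ be the residual variance in the linear regression of $V$ on $T$.
For a sequence $z=(Z_0,\dots,Z_k)$ of distinct regressors with $Z_0=X$, put $Z_{k+1}=Y$ and
$$\lambda(z)=(-1)^k\prod_{i=0}^k\frac{\cov(Z_i,Z_{i+1})}{v(Z_i\mid S^+\setminus\{Z_0,\dots,Z_i\})}.$$
Linear algebra gives $\beta_\lm=\sum_z\lambda(z)$, a path expansion of the kind studied by \citet{jones}.
Formula \eqref{eq:ndo} is the case with the single term $z=(X,G)$.

\begin{theorem}[General magnitude theorem]\label{thm:size}
Suppose that all routes have the same sign, and that no trek between two regressors passes through $Y$.
Suppose the fitted probabilities $F(\eta_T)$, $T\subseteq S^+$, all lie in a closed interval $J\subset(0,1)$, and let $m$ and $M$ be the minimum and maximum of $p(1-p)$ on $J$.
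Then the nonzero $\lambda(z)$ all have the sign of the routes, and
$$\beta=\sum_z w(z)\lambda(z),\qquad\text{where}\quad\frac{m^k}{M^{k+1}}\le w(Z_0,\dots,Z_k)\le\frac{M^k}{m^{k+1}}.$$
In particular, if every route has $k\le K$, then
$$\frac{m^K}{M^{K+1}}|\beta_\lm|\le|\beta|\le\frac{M^K}{m^{K+1}}|\beta_\lm|.$$
\end{theorem}

The condition on treks holds whenever no regressor is a descendant of $Y$.
The theorem shows that the product form of collider bias survives the nonlinear link: each sequence contributes the product of the covariances along it, up to a bounded positive factor and the residual variances.

\subsection{Bias when the exposure is binary}

Call a member of $S\cup\{Y\}$ a {\it back-door neighbor} of $X$ if it is joined to $X$ by a trek that has an arrow into $X$ and does not pass through $Y$.
Call a route {\it proper} if none of its treks passes through $X$.

\begin{theorem}[Binary exposure direction theorem]\label{thm:binX}
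Suppose that $Y$ is not an ancestor of $X$, and that $X$ has either no descendant in $S\cup\{Y\}$ or at most one back-door neighbor.
Then $\beta\ge0$ in every model with binary $X$ if and only if no proper route is negative. The same holds with the signs reversed.
\end{theorem}

This covers pretreatment adjustment under the null hypothesis, and any adjustment when the exposure is randomized.
In the example with $C_1$ and $C_2$, the positive routes are not proper.
Hence a binary exposure gives $\beta\le0$ there, for any number of such colliders.

When $X$ affects $Y$, adjusting for a pretreatment variable also changes $\beta$ through the noncollapsibility of the odds ratio.
It is then natural to examine the standardized risks
$$\bar\mu_x=\E\,F\Big(\alpha^{S^+}+\beta x+\sum_{Z\in S}\gamma_Z^{S^+}Z\Big),\qquad x=0,1.$$

\begin{theorem}[Standardization theorem]\label{thm:std}
Let $X$ be binary. Suppose that no regressor is a descendant of $Y$, and that $X$ has at most one back-door neighbor, which is not $Y$.
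If every proper route with $k\ge1$ is positive, then
$$\bar\mu_1\ge\P(Y=1\mid X=1)\qquad\text{and}\qquad\bar\mu_0\le\P(Y=1\mid X=0).$$
If every such route is negative, both inequalities are reversed.
\end{theorem}

Here the crude risks are unconfounded. So the standardized risk difference, risk ratio and odds ratio are all biased in the direction of the routes, whatever the effect of $X$ on $Y$.
This applies to the four structures with $B\ne Y$ after an arrow $X\rightarrow Y$ is added, and Corollary \ref{cor:effect} covers the other four.

\subsection{Bias in trees of binary variables}

The eight structures are {\it trees}: any two variables are joined by exactly one path.
In a tree of linear equations, no adjustment set can reverse the sign associated with that path \citep{pena}.
It is natural to conjecture the same for logistic regression in every tree of binary variables.
The conjecture is false in general, but it holds once one configuration is excluded.

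\begin{theorem}[Binary tree theorem]\label{thm:tree}
Let the signed DAG be a tree of binary variables, with all conditional probabilities in $(0,1)$ and all effects strictly monotone.
Let the path from $X$ to $Y$ have $k$ colliders, and let $s$ be the product of the signs of its arrows.
Suppose that, whenever $\rightarrow U\rightarrow$ occurs on the path read from $X$ to $Y$, no directed path from $U$ to $S$ starts with an arrow off the path.
Then $(-1)^ks\beta\ge0$. Without this supposition the conclusion can fail.
\end{theorem}

The theorem allows main-effect adjustment for any number of descendants and other causes of each collider.
In the counterexample, all arrows are positive and the path is $X\rightarrow U\rightarrow Y$.
Adjusting for one child and two other parents of $U$ makes $\beta$ negative.

\section{Discussion}\label{sec:discussion}

The product formula of \citet{ndo} carries over to logistic regression with a change of denominator.
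Its sign rule for monotone effects is one case of a criterion that applies to every signed DAG.
When there are routes of both signs, the diagram alone cannot give the direction of bias, and further information is needed.

Knowing that certain variables are binary is such information, and our treatment of it is incomplete.
Theorem \ref{thm:sign} is exact when only the outcome is required to be binary, and Theorem \ref{thm:binX} is exact for binary exposures in the designs it covers.
For other designs with a binary exposure, and for DAGs in which every variable is binary, we have only sufficient conditions.
Also, the weights in Theorem \ref{thm:size} are bounded but not given in closed form, and we do not claim that the bounds are optimal.

\begin{thebibliography}{99}
\bibitem[Bartlett(1935)]{bartlett} M. S. Bartlett. Contingency table interactions. {\it Supplement to the Journal of the Royal Statistical Society}, 2:248--252, 1935.
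\bibitem[Cole et al.(2010)]{cole} S. R. Cole et al. Illustrating bias due to conditioning on a collider. {\it International Journal of Epidemiology}, 39:417--420, 2010.
\bibitem[Ding and Miratrix(2015)]{ding} P. Ding and L. W. Miratrix. To adjust or not to adjust? Sensitivity analysis of M-bias and butterfly-bias. {\it Journal of Causal Inference}, 3:41--57, 2015.
\bibitem[Esary et al.(1967)]{epw} J. D. Esary, F. Proschan, and D. W. Walkup. Association of random variables, with applications. {\it Annals of Mathematical Statistics}, 38:1466--1474, 1967.
\bibitem[Flanders and Ye(2019)]{flanders} W. D. Flanders and D. Ye. Limits for the magnitude of M-bias and certain other types of structural selection bias. {\it Epidemiology}, 30:501--508, 2019.
\bibitem[Gkatzionis et al.(2023)]{gkatzionis} A. Gkatzionis, S. R. Seaman, R. A. Hughes, and K. Tilling. Relationship between collider bias and interactions on the log-additive scale. arXiv:2308.00568, 2023.
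\bibitem[Greenland(2003)]{greenland03} S. Greenland. Quantifying biases in causal models: classical confounding vs collider-stratification bias. {\it Epidemiology}, 14:300--306, 2003.
\bibitem[Jiang and Ding(2017)]{jiang} Z. Jiang and P. Ding. The directions of selection bias. {\it Statistics and Probability Letters}, 125:104--109, 2017.
\bibitem[Jones and West(2005)]{jones} B. Jones and M. West. Covariance decomposition in undirected Gaussian graphical models. {\it Biometrika}, 92:779--786, 2005.
\bibitem[Nguyen et al.(2019)]{ndo} T. Q. Nguyen, A. Dafoe, and E. L. Ogburn. The magnitude and direction of collider bias for binary variables. {\it Epidemiologic Methods}, 8, 2019. arXiv:1609.00606.
\bibitem[Ogburn and VanderWeele(2012)]{ov} E. L. Ogburn and T. J. VanderWeele. On the nondifferential misclassification of a binary confounder. {\it Epidemiology}, 23:433--439, 2012.
\bibitem[Owen and Roediger(2014)]{owen} A. B. Owen and P. A. Roediger. The sign of the logistic regression coefficient. arXiv:1402.0845, 2014.
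\bibitem[Pe\~na(2020)]{pena} J. M. Pe\~na. Factorization of the partial covariance in singly-connected path diagrams. arXiv:2002.05226, 2020.
\bibitem[Plackett(1965)]{plackett} R. L. Plackett. A class of bivariate distributions. {\it Journal of the American Statistical Association}, 60:516--522, 1965.
\bibitem[Richardson and Robins(2013)]{swig} T. S. Richardson and J. M. Robins. Single world intervention graphs (SWIGs). Working Paper 128, Center for Statistics and the Social Sciences, University of Washington, 2013.
\bibitem[Stanghellini and Doretti(2019)]{stanghellini} E. Stanghellini and M. Doretti. On marginal and conditional parameters in logistic regression models. {\it Biometrika}, 106:732--739, 2019.
\bibitem[VanderWeele and Robins(2010)]{vr} T. J. VanderWeele and J. M. Robins. Signed directed acyclic graphs for causal inference. {\it Journal of the Royal Statistical Society B}, 72:111--127, 2010.
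\bibitem[Wellman(1990)]{wellman} M. P. Wellman. Fundamental concepts of qualitative probabilistic networks. {\it Artificial Intelligence}, 44:257--303, 1990.
\end{thebibliography}

\newpage
\section*{Appendix}

Five lemmas come first. The proofs of the theorems and corollaries follow in the order of the text.

\begin{lemma}\label{lem:add}
Let $V\notin T$ be a regressor, and let $w>0$ be the slope of the chord of $F$ between $\eta_T$ and $\eta_{T\cup\{V\}}$, or the derivative if they coincide. Then
$$\E(Vr_T)=\gamma_V^{T\cup\{V\}}\cdot\min_\ell\E\{w(V-\ell)^2\},$$
where $\ell$ ranges over affine functions of $T$. In particular, $\gamma_V^{T\cup\{V\}}$ has the sign of $\E(Vr_T)$.
\end{lemma}

\begin{proof}
Put $d=\eta_{T\cup\{V\}}-\eta_T$, so that $wd=r_T-r_{T\cup\{V\}}$.
The score equations give $\E(wd\ell)=0$ for all $\ell$, and $\E(wdV)=\E(Vr_T)$.
By the first identity, $d=\gamma_V^{T\cup\{V\}}(V-\ell^*)$, where $\ell^*$ is the minimizer.
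Substituting in the second gives the formula.
The minimum is positive because $V$ is not an affine function of $T$.
\end{proof}

The next lemma is a version of the covariance rule of \citet{vr}. We include a proof because we need the hypothesis to involve only paths with distinct vertices.

\begin{lemma}\label{lem:cov}
If every trek between distinct variables $V$ and $R$ is positive, then $\cov\{f(V),g(R)\}\ge0$ for all bounded nondecreasing $f$ and $g$.
By truncation, finite variance may replace boundedness.
\end{lemma}

\begin{proof}
Appending a copy of $R$ as its child, we may assume that $R$ has no children.

We first simplify the graph. A childless vertex other than $V$ and $R$ can be deleted.
If $U\notin\{V,R\}$ has exactly one child $W$, integrate $U$ out, and replace each pair of arrows $U'\rightarrow U\rightarrow W$ by an arrow $U'\rightarrow W$ with the product sign.
Parallel arrows are allowed, and constrain the model only if their signs all agree.
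Composing the conditional quantile functions of $U$ and $W$ shows that we obtain a model on the new graph.
A trek uses at most one arrow into $W$, so each new trek comes from an old trek of the same sign.
Repeating these steps, we may assume that every vertex other than $V$ and $R$ has at least two children.

Now $V$ has no descendant other than $R$, since the last such descendant would have at most one child.
So there is a topological order that ends with $V,R$.
Any two distinct vertices have disjoint directed paths to $V$ and $R$, in some order.
To see this, put a token on each vertex. Until the tokens occupy $V$ and $R$, move the earlier token to a child not occupied by the other.
A vacated vertex precedes both tokens, so it is never visited again.

Set $\sigma(V)=\sigma(R)=1$, noting that any arrow $V\rightarrow R$ is positive.
Take another vertex $U$, and suppose that $\sigma$ is defined on later vertices so that each arrow $W\rightarrow W'$ among them has sign $\sigma(W)\sigma(W')$.
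Two arrows from $U$ to distinct children $W,W'$ extend to a trek between $V$ and $R$, which is positive. Therefore
$$\mathrm{sign}(U\rightarrow W)\sigma(W)=\mathrm{sign}(U\rightarrow W')\sigma(W').$$
As $U$ has at least two children, this value is the same for all arrows out of $U$. Call it $\sigma(U)$.

Multiplying each variable by its $\sigma$ makes every arrow positive and leaves $V$ and $R$ unchanged.
Through the conditional quantile functions, all variables are then nondecreasing functions of independent uniform variables.
Bounded nondecreasing functions of independent variables have nonnegative covariance \citep{epw}.
\end{proof}

\begin{lemma}\label{lem:resid}
Let $\eta=\alpha+\sum_{Z\in T}\gamma_ZZ$ and $r=Y-F(\eta)$, where $Y\notin T$ and $\E(r)=0$. Let $V\notin T\cup\{Y\}$ be integrable.
If $\E(Vr)$ is nonzero with sign $s$, then at least one of the following holds:
\begin{enumerate}
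\item[(i)] some trek between $V$ and $Y$ has sign $s$;
\item[(ii)] for some $Z\in T$ with $\gamma_Z\ne0$, some trek between $V$ and $Z$ avoids $Y$ and has sign $-s\cdot\mathrm{sign}(\gamma_Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating $V$ if necessary, take $s=-1$. Suppose that (i) and (ii) both fail.
We show that $\E\{f(V)r\}\ge0$ for every bounded nondecreasing $f$, which gives a contradiction by truncation.

We split the vertex $Y$, as in \citet{swig}.
Let $\P_y$ be the model in which $Y$ is generated as before, but its children receive the constant $y$ in its place.
It is a model on the graph without the arrows out of $Y$, and it agrees with $\P$ on the event $\{Y=y\}$.
Write $r=R_1+R_0$, where
$$R_1=Y\{1-F(\eta)\},\qquad R_0=-(1-Y)F(\eta).$$
Each $R_y$ vanishes outside $\{Y=y\}$, is nondecreasing in $Y$, and is nonincreasing in $\eta$.
Append $R_y$ to the graph of $\P_y$ as a child of $Y$ and of those $Z$ with $\gamma_Z\ne0$.
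Because (i) and (ii) fail, every trek between $V$ and $R_y$ is positive.
Lemma \ref{lem:cov} gives
$$\E\{f(V)R_y\}=\E_y\{f(V)R_y\}\ge\E_y\{f(V)\}\,\E(R_y).$$
Adding over $y$, and using $\E(R_0)=-\E(R_1)$, we get
$$\E\{f(V)r\}\ge\big[\E_1\{f(V)\}-\E_0\{f(V)\}\big]\E(R_1).$$
Here $\E(R_1)\ge0$. To sign the bracket, let $y$ be chosen by a fair coin, regarded as a new parentless vertex.
The treks from the coin to $V$ correspond to directed paths from $Y$ to $V$, and these are positive.
So the bracket is nonnegative by Lemma \ref{lem:cov}.
\end{proof}

\begin{lemma}\label{lem:route}
If $V\in T\subseteq S^+$ and $\gamma_V^T\ne0$, then some route from $V$ via $T\setminus\{V\}$ has the sign of $\gamma^T_V$.
This also holds if all fits have one intercept for each of the finitely many levels of a variable $L$, and the signed DAG describes the distribution within every level.
\end{lemma}

\begin{proof}
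We use induction on $|T|$. Let $s$ be the sign of $\gamma_V^T$, and let $T'=T\setminus\{V\}$.
By Lemma \ref{lem:add}, $\E(Vr_{T'})$ has sign $s$, so Lemma \ref{lem:resid} applies.
In case (i) the trek is the required route.
In case (ii), induction gives a route from $Z$ via $T'\setminus\{Z\}$ with the sign of $\gamma_Z^{T'}$.
Prefixing the trek from $V$ to $Z$ increases $k$ by one, and yields a route of sign $s$.

With strata, Lemma \ref{lem:add} holds with $\ell$ having one intercept for each level.
The residual $r_{T'}$ has mean zero in every level, and $\E(Vr_{T'}\mid L=l)$ has sign $s$ for some $l$.
Apply Lemma \ref{lem:resid} in that level.
\end{proof}

\begin{lemma}\label{lem:strata}
Suppose that $X$ is binary, has at most one back-door neighbor, and is not a descendant of $Y$.
If $Z\in S$ and $\gamma_Z^{S^+}\ne0$, then some route from $Z$ via $S\setminus\{Z\}$, whose treks all avoid $X$, has the sign of $\gamma_Z^{S^+}$.
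\end{lemma}

\begin{proof}
Let $N$ be the set of ancestors of $X$, not including $X$.
Conditioning on $X=x$ changes the joint distribution of $N$, while the variables outside $N\cup\{X\}$ keep their conditional distributions given their parents.
So both conditional distributions are models on the following graph.
Delete $X$ and the arrows within $N$. Add a parentless vertex $O$, which encodes the vector $N$ as a real number, with arrows of both signs to each member of $N$.

Suppose that a trek between two members of $S\cup\{Y\}$ in this graph passes through $O$ but not through $Y$.
Each of its two branches contains exactly one member of $N$.
Joining that member to $X$ by a directed path of the original graph shows that the end of the branch is a back-door neighbor.
There would then be two back-door neighbors.
Hence routes in the new graph avoid $O$, and are routes of the original graph that avoid $X$.
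Apply Lemma \ref{lem:route} with $L=X$.
\end{proof}

\bigskip

\begin{proof}[\bf Proof of Theorem \ref{thm:C}]
On the interval of $t$ where all $q_{xy}\in(0,1)$, the sum $\sum(-1)^{x+y}\,\mathrm{logit}\,q_{xy}$ increases strictly from $-\infty$ to $\infty$.
So \eqref{eq:cubic} has exactly one solution there.

Replacing $p_{xy}$ by $q_{xy}$ preserves the three two-way margins of $(X,Y,C)$, and hence preserves the score equations.
In the new table, \eqref{eq:cubic} says that the $X$--$Y$ odds ratio is the same at both levels of $C$. The logistic model therefore holds exactly in that table, and
$$\kappa:=e^{\beta-\beta_0}=\frac{q_{00}q_{11}}{q_{01}q_{10}}=\frac{(1-q_{00})(1-q_{11})}{(1-q_{01})(1-q_{10})}.$$
It follows that, for all real $\xi$,
\begin{equation}\label{eq:quad}
(q_{00}-\xi)(q_{11}-\xi)-\kappa(q_{01}-\xi)(q_{10}-\xi)=(1-\kappa)\xi(\xi-1),
\end{equation}
because both sides vanish at 0 and 1 and have the same coefficient of $\xi^2$.

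Since $\omega_y\propto(1/\pi_{0y}+1/\pi_{1y})^{-1}$, replacing $p$ by $q$ does not change $a$. Likewise it does not change $b$.
Hence, for some $d$,
$$q_{xy}-u=a(x-\nu_1)+b(y-\omega_1)+d(x-\nu_1)(y-\omega_1).$$
The $2\times2$ matrix with these entries has determinant $-ab$.
Setting $\xi=u$ in \eqref{eq:quad} now gives
$$ab=(1-\kappa)\{(q_{01}-u)(q_{10}-u)+u(1-u)\}=(1-\kappa)\Phi.$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:eight}]
Apply Theorem \ref{thm:C} to $(X,Y,G)$.
Since $X$ and $Y$ are independent, $\beta_0=0$, and $\nu$ and $\omega$ are the marginal distributions.
Thus $a=\cov(X,G)/\var(X)$ and $b=\cov(Y,G)/\var(Y)$.
A conditional mean given a binary variable is affine, so
$$\cov(X,G)=\rd_{\rm left}\rd_{\rm child}\cov(A,C),\qquad\cov(Y,G)=\rd_{\rm right}\rd_{\rm child}\cov(B,C).$$
Finally, $\cov(A,C)\cov(B,C)=-h\,\var(A)\var(B)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:effect}]
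Let $p_{xy}=\P(G=1\mid X=x,Y=y)$, and note that $A$ is independent of $Y$ given $X$.
So $p_{1y}-p_{0y}$ is the product of $\rd_{\rm child}$, the difference $\P(A=1\mid X=1)-\P(A=1\mid X=0)$, and the effect of $A$ on $C$ at $Y=y$.
The middle factor has the sign of $\rd_{\rm left}$.
Similarly, $p_{x1}-p_{x0}$ is $\rd_{\rm child}$ times an average of the effects of $Y$ on $C$.
Hence $ab$ is zero or has the sign of $s_As_Y\rd_{\rm left}$. Apply Theorem \ref{thm:C}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:bound}]
The coefficient $\beta_\lm$ depends only on two-way margins, so we may compute it in the table in which the logistic model is exact.
It is the average of the two stratum risk differences, with weights proportional to $\P(G=g)\var(X\mid G=g)$ \citep[Lemma 3]{ndo}.
Each difference has the form $F(\eta+\beta)-F(\eta)$, whose absolute value is at most $\tanh(|\beta|/4)$, with equality at $\eta=-\beta/2$.

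For sharpness, fix $\beta\ne0$ and let $\P(Y=1\mid X=x,C=c)=F\{\beta(x-\frac12-2c)\}$.
Give $(X,C)=(0,0),(1,0),(0,1),(1,1)$ probabilities proportional to $1,1,\epsilon,\zeta$.
Since $F(-\beta/2)$ lies strictly between $F(-3\beta/2)$ and $F(\beta/2)$, for small $\epsilon$ we can choose $\zeta>0$ to make $X$ and $Y$ independent.
This is a \V~structure. As $\epsilon\to0$ the weight of the stratum $C=1$ vanishes, and $\beta_\lm\to\tanh(\beta/4)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:atten}]
Let $z_W=\P(C=1\mid W)$. Then $\P(X=1\mid W)=x(z_W)$ and $\P(Y=1\mid W)=y(z_W)$, for affine functions $x,y:[0,1]\to(0,1)$ that do not depend on $W$.
Let $f_\theta(z)$ be the $(1,1)$ cell of the $2\times2$ distribution with margins $x(z),y(z)$ and odds ratio $\theta$. It is strictly increasing in $\theta$.
The score equations say that $\theta=e^{\beta(W)}$ solves
$$g_W(\theta):=\E f_\theta(z_W)=\pi_{11}.$$

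For each $\theta$, the function $f_\theta$ is either convex or concave on $[0,1]$.
Indeed, $f_1=xy$ has degree at most two. For $\theta\ne1$, solving for the cell gives \citep{plackett}
$$f_\theta=\frac{\Lambda-\sqrt Q}{2(\theta-1)},\qquad \Lambda=1+(\theta-1)(x+y),\qquad Q=\Lambda^2-4\theta(\theta-1)xy.$$
Clearly $Q>0$ for $\theta<1$. It is also positive for $\theta>1$, because $Q=1+2(\theta-1)(x+y-2xy)+(\theta-1)^2(x-y)^2$.
Now $(\sqrt Q)''=(2QQ''-Q'^2)/(4Q^{3/2})$, and the numerator is constant because $Q$ has degree at most two in $z$.

The variable $W'$ is also independent of $(X,Y)$ given $C$, and $z_{W'}=\E(z_W\mid W')$.
By Jensen's inequality, $g_{W'}(\theta)$ lies between $g_W(\theta)$ and $g_0(\theta):=f_\theta\{\P(C=1)\}$, and $g_0(e^{\beta_0})=\pi_{11}$.
At $\log\theta=\max\{\beta_0,\beta(W)\}$, both $g_0$ and $g_W$ are at least $\pi_{11}$. So is $g_{W'}$, whence $\beta(W')\le\max\{\beta_0,\beta(W)\}$.
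The lower bound is proved in the same way.
The first assertion follows on replacing $(W,W')$ by $(C,W)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sign}]
By Lemma \ref{lem:route}, a nonzero $\beta$ has the sign of some route.
It remains to realize the sign of a given route, with variables $Z_0,\dots,Z_{k+1}$ and treks $\tau_0,\dots,\tau_k$.
We let each trek carry a rare signal, on scales so different that overlapping treks do not interfere.

\medskip\noindent{\it Step 1: the construction.}
For $W$ on $\tau_i$, let $s_i(W)$ be the sign of the part of $\tau_i$ from its top to $W$.
For a large $n$, let $c_i(W)=n^{2i+2}$ if $W$ is an end of $\tau_i$, and $c_i(W)=n^{2i+1}$ otherwise.
Take events $E_i$ of probability $n^{-4i-4}$, and fair signs $\varepsilon_W$ for $W\in S$, all independent. Put $\varepsilon_W=0$ for $W\notin S$.
Define every variable, in topological order, by
$$W=\varepsilon_W+\sum_{i:\,W\in\tau_i}s_i(W)c_i(W)I_i(W).$$
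If $W$ is the top of $\tau_i$, then $I_i(W)$ is the indicator of $E_i$.
Otherwise it is the indicator of $s_i(U)U\ge n^{2i+1}/2$, where $U$ is the parent of $W$ on $\tau_i$.
The arrow from $U$ to $W$ on $\tau_i$ has sign $s_i(U)s_i(W)$, so the signs of the DAG are respected.
The vertex $Y$ lies on $\tau_k$ only. We write $Y^*$ for the two-valued variable constructed at that vertex.

\medskip\noindent{\it Step 2: the linear coefficient.}
If no $E_i$ occurs, all the indicators vanish.
Let $H_i$ be the event that $i$ is the largest index for which $E_i$ occurs.
On $H_i$, induction along the topological order shows that, for large $n$, all $I_j$ with $j>i$ vanish and $I_i=1$ throughout $\tau_i$.
This is because $\varepsilon_W$ and the terms of index at most $i$ total $O(n^{2i+2})$, while $\varepsilon_W$ and the terms of index below $i$ total $O(n^{2i})$.
With $e_i=n^{2i+2}1_{H_i}$, it follows that
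$$W=\varepsilon_W+\sum_{i:\,W\text{ is an end of }\tau_i}s_i(W)e_i+O(1/n)\quad\text{in }L^2.$$
As $n\to\infty$ the $e_i$ become centered and orthonormal, and they are independent of the $\varepsilon_W$.
So the covariance of consecutive variables $Z_i,Z_{i+1}$ tends to $\mathrm{sign}(\tau_i)$, and all other covariances between distinct members of $S^+\cup\{Y^*\}$ tend to zero.
The limiting covariance matrix of $S^+$ is nonsingular, because each member of $S$ has its own $\varepsilon_W$ and $\var(X)\to1$.
Let $\Sigma$ be its tridiagonal block for $Z_0,\dots,Z_k$.
By the cofactor formula, the coefficient $\beta^*$ of $X$ in the linear regression of $Y^*$ on $S^+$ tends to
$$(-1)^k\prod_{i=0}^k\mathrm{sign}(\tau_i)\Big/\det\Sigma.$$
Fix a large $n$ for which $\beta^*$ has the sign of the route.

\medskip\noindent{\it Step 3: the logistic coefficient.}
Given everything constructed so far, let $Y=1$ with probability $\frac12+\delta\{Y^*-\E(Y^*)\}$, for a small $\delta>0$.
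This is still a model on the signed DAG.
If $Y$ is not the top of $\tau_k$, then nothing else depends on $Y^*$, and $Y$ inherits its monotonicity.
If $Y$ is the top, then only one child uses $Y^*$. We generate $Y$ first, and draw $Y^*$ given $Y$ as part of the mechanism of that child; $Y^*$ is stochastically increasing in $Y$.

The regressors have finitely many values, and their distribution does not depend on $\delta$.
At $\delta=0$ all fitted slopes vanish.
The implicit function theorem, applied to the score equations, shows that the fit exists for small $\delta$ and that $\beta=4\delta\beta^*+o(\delta)$.
So $\beta$ has the sign of the route.

\medskip\noindent{\it Other links.}
For the probit or complementary log-log inverse link $F$, replace the residual by $\rho(Y,\eta)$, where $\rho(1,\cdot)=F'/F>0$ and $\rho(0,\cdot)=-F'/(1-F)<0$.
Both functions are smooth, with negative derivatives.
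Lemma \ref{lem:add} holds with $w$ the chord slope of $-\rho(Y,\cdot)$, Lemma \ref{lem:resid} holds with $R_y=1_{\{Y=y\}}\rho(y,\eta)$, and Lemma \ref{lem:route} follows.
In Step 3 the constant 4 is replaced by another positive constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:size}]
By Lemma \ref{lem:cov}, a nonzero covariance has the sign of some trek between the two variables.
So a nonzero $\lambda(z)$ has the sign of some route.

Take distinct regressors $X=Z_0,\dots,Z_i=V$ whose consecutive covariances are nonzero, and fix treks joining them.
Let $T=S^+\setminus\{Z_0,\dots,Z_i\}$.
Suppose that $Z\in T$ has $\gamma_Z^T\ne0$, and that $\tau$ is a trek from $V$ to $Z$.
The fixed treks, followed by $\tau$ and by the route from $Z$ given by Lemma \ref{lem:route}, form a route from $X$.
Hence $\mathrm{sign}(\tau)\,\mathrm{sign}(\gamma_Z^T)$ is the same for all such pairs $(Z,\tau)$.

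The functions $F(\eta)-m\eta$ and $M\eta-F(\eta)$ are nondecreasing on $F^{-1}(J)$. Extend them by constants outside that interval, and append their values at $\eta_T$ to the DAG as new vertices.
By Lemma \ref{lem:cov}, their covariances with $V$ are both nonnegative or both nonpositive.
Therefore $\cov\{V,F(\eta_T)\}=w'\cov(V,\eta_T)$ for some $w'\in[m,M]$.
Also, the minimum in Lemma \ref{lem:add} equals $w''v(V\mid T)$ for some $w''\in[m,M]$. Thus
$$\gamma_V^{T\cup\{V\}}=\frac{\cov(V,Y)-w'\sum_{Z\in T}\cov(V,Z)\gamma_Z^T}{w''\,v(V\mid T)}.$$
Start with $V=X$, and substitute this identity repeatedly into the terms with $\cov(V,Z)\ne0$.
The sequence $(Z_0,\dots,Z_k)$ contributes $\lambda(z)$, multiplied by $k$ factors $w'$ and divided by $k+1$ factors $w''$.
For linear regression the same recursion holds with $w'=w''=1$, which gives $\beta_\lm=\sum_z\lambda(z)$.
The final bounds follow because the terms have a common sign.
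\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:binX}]
For a proper route, $X$ lies on $\tau_0$ only. The construction in Theorem \ref{thm:sign} then makes $X$ two-valued, which proves necessity.

If $X$ has no descendant in $S\cup\{Y\}$, every route is proper, and sufficiency follows from Theorem \ref{thm:sign}.
Otherwise Lemma \ref{lem:strata} applies. Suppose $\beta<0$, and write the full fit as $\alpha+\beta X+\sum_{Z\in S}\gamma_ZZ$.
Choose $\tilde\alpha$ so that $\tilde r=Y-F(\tilde\alpha+\sum_{Z\in S}\gamma_ZZ)$ has mean zero.
Then $\tilde\alpha>\alpha+\beta$, since otherwise $\tilde r\ge r_{S^+}$, with strict inequality on $\{X=0\}$.
Hence $\tilde r<r_{S^+}$ on $\{X=1\}$, and $\E(X\tilde r)<0$.
Apply Lemma \ref{lem:resid}.
Case (i) gives a negative proper route directly. Case (ii) gives one after the route of Lemma \ref{lem:strata} is appended.
The case $\beta>0$ is symmetric.
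\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:std}]
Suppose the proper routes with $k\ge1$ are positive. Treks between regressors avoid $Y$.
By Lemma \ref{lem:strata}, every trek from $X$ to a variable $Z\in S$ with $\gamma_Z^{S^+}\ne0$ must have the sign opposite to $\gamma_Z^{S^+}$.
Let $\mu_x$ be the random variable whose mean defines $\bar\mu_x$, and append it to the DAG.
Every trek from $X$ to $\mu_x$ is negative, so $\cov(X,\mu_x)\le0$ by Lemma \ref{lem:cov}. That is,
$$\E(\mu_x\mid X=1)\le\bar\mu_x\le\E(\mu_x\mid X=0).$$
The score equations give $\E(\mu_x\mid X=x)=\P(Y=1\mid X=x)$, and the result follows. The negative case is symmetric.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:tree}]
Working outward from $Y$, recode the variables so that all arrows are positive.
All cells have positive probability, so the fit on any set of variables other than $Y$ exists.
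For a vertex $V$, let $\sigma(V)$ be $1$ or $-1$ according as its path to $Y$ has an even or an odd number of colliders.
Call $V$ {\it good} if that path satisfies the supposition of the theorem.
Say that a variable is {\it behind} $V$ if its own path to $Y$ passes through $V$.

We use the following observation.
Suppose $V$ is in a fit, and its path to $Y$ starts with an arrow out of $V$. Then the variables behind $V$ have coefficient zero.
Indeed, the residual of the fit without them has mean zero given $V$, and is independent of them given $V$, so it satisfies their score equations too.

We prove that $\sigma(V)\E(Vr_T)\ge0$ for all good $V$ and all $T\subseteq S$. By Lemma \ref{lem:add}, the case $V=X$, $T=S$ is the first assertion.
We use induction on $|T|$ and, for fixed $T$, on the distance from $V$ to $Y$.
By induction and Lemma \ref{lem:add}, $\sigma(Z)\gamma_Z^T\ge0$ for good $Z\in T$.
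The claim is clear if $V=Y$ or $V\in T$. Otherwise let $U$ be the next vertex on the path from $V$ to $Y$.

\medskip\noindent{\it Case 1: $V\rightarrow U$.}
By the observation and Lemma \ref{lem:add}, we may delete from $T$ the variables behind $V$.
Follow the arrows along the path until reaching $Y$ or a first collider $C$.
If an intermediate vertex is in $T$, the observation gives $\gamma_V^{T\cup\{V\}}=0$, and so $\E(Vr_T)=0$.
Otherwise, as $V$ is good, any trek from $V$ to $T$ that avoids $Y$ ends at $C$ or at a descendant of $C$.
Such an end $Z$ is good and has $\sigma(Z)=-\sigma(V)$.
A trek from $V$ to $Y$ exists only if $\sigma(V)=1$.
All treks are positive, so both alternatives of Lemma \ref{lem:resid} are impossible for $s=-\sigma(V)$.

\medskip\noindent{\it Case 2: $V\leftarrow U$, and $T$ contains no descendant of $V$.}
The members of $T$ behind $V$ are jointly independent of $Y$ and the other members, so their coefficients vanish.
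Then $V$ is independent of $r_T$ given $U$, and $\E(Vr_T)$ is a positive multiple of $\E(Ur_T)$.
Since $U$ is good and $\sigma(U)=\sigma(V)$, induction applies.

\medskip\noindent{\it Case 3: $V\leftarrow U$, and $T$ contains a descendant $Z$ of $V$.}
Let $\eta'$ be the part of $\eta_T$ that involves variables reached from $V$ by way of a child of $V$.
Given $V$, those variables are independent of $(Y,\eta_T-\eta')$.
If $\eta'=0$, then $0=\E(Zr_T)$ is a positive multiple of $\E(Vr_T)$, and we are done.
Otherwise put $d=\E(\eta'\mid V=1)-\E(\eta'\mid V=0)$. Then
$$0=\E(\eta'r_T)=d\,\E(Vr_T)-\E\big[\cov\{\eta',F(\eta_T)\mid V\}\big].$$
The last expectation is positive, because $F$ is strictly increasing and $\eta'$ is not constant given $V$. So $d\,\E(Vr_T)>0$.
Only descendants of $V$ contribute to $d$. They are good and have the same $\sigma$ as $V$, so $\sigma(V)d\ge0$. The claim follows.

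\medskip\noindent{\it The counterexample.}
Let $U$ have independent parents $X,Q_1,Q_2$ and children $W,Y$, and let $S=\{W,Q_1,Q_2\}$.
Take $\P(X=1)=\frac12$ and $\P(Q_i=1)=\epsilon$, and write $N=Q_1+Q_2$.
For a small $p>0$, let $U=1$ with probability $p$, $\frac12$ or $\frac12+\frac X4$ when $N=0$, $1$ or $2$.
Let $\P(W=1\mid U)=.1+.8U$ and $\P(Y=1\mid U)=pU$.

By symmetry, the fit on $S$ has the form $\alpha+\gamma_WW+\gamma N$.
Divide the score equation for $N$ by $\epsilon$, and let $\epsilon\to0$.
The limiting equations say that $\alpha+\gamma_WW$ fits the stratum $N=0$ exactly, and that $\gamma$ matches the mean $p/2$ of $Y$ in the stratum $N=1$.
Their Jacobian is block triangular and nonsingular, so the coefficients converge to their solution.

Now let $p\to0$ in this solution. Put $L_0=1/9$ and $L_1=9$.
The stratum $N=0$ gives $e^{\alpha+\gamma_Ww}\sim p^2L_w$.
In the stratum $N=1$, $W$ is a fair coin, so $e^\gamma\sim9/(82p)$.
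The fitted odds at $N=2$, $W=w$ therefore tend to $(9/82)^2L_w$.
So the difference $\Delta$ between the fitted probabilities at $W=1$ and $W=0$ in that stratum has a positive limit.
Since $X$ acts only when $N=2$,
$$\E(Xr_S)=\frac{\epsilon^2}{16}\,(p-.8\Delta).$$
This is negative if $p$ is chosen small and then $\epsilon$ is chosen small. By Lemma \ref{lem:add}, $\beta<0$, although $k=0$ and $s=1$.
By continuity, $\beta$ stays negative under a small perturbation that puts all conditional probabilities in $(0,1)$ and makes all effects strictly positive.
\end{proof}

\end{document}
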